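\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hR}{\widehat{\mathbb R}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\title{On Accumulation Sets of Sphere Packings of the Cubic Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benjamini and Schramm asked for a proof that every sphere packing in $\R^3$ with tangency graph $\Z^3$ has a single accumulation point. We show that the corresponding statement for $\Z^d$ in $\R^d$ is false for every $d\ge 7$. In these dimensions, every domain with nonempty connected boundary contains a packing of $\Z^d$ whose accumulation set is that boundary. The radii of tangent balls can be taken as close in ratio as we like. This characterizes the accumulation sets that are disjoint from the balls. The main tool is a theorem that turns approximate tangencies into exact ones.
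\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

A theorem of He and Schramm \cite{HS93,HS95} states that a triangulation of the open disc has either a locally finite circle packing in the plane or one in the unit disc, and never both. Thus the graph decides whether the circles accumulate at a point or along a circle. This paper concerns the analogous question in higher dimensions.

A \emph{packing} of a graph in $\R^d$ is a family of closed balls $B_v=\overline B(x_v,r_v)$, indexed by the vertices, with disjoint interiors and such that two balls touch if and only if their vertices are adjacent. It is \emph{$M$-uniform} if $r_v\le Mr_w$ for all adjacent $v,w$. Its \emph{accumulation set} is the set of accumulation points of the centers in the sphere $\hR^d=\R^d\cup\{\infty\}$.

Benjamini and Schramm \cite{BS} studied such packings by means of nonlinear potential theory. They showed, among other things, that $\Z^d$ has no packing in $\R^{d-1}$. Their methods also show that a bounded degree graph is $d$-parabolic if it has a packing in $\R^d$ with finitely many accumulation points; see \cite{BC}. For later developments, see \cite{Lee,Pansu,BG}.

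The standard packing of $\Z^d$ in $\R^d$ accumulates only at $\infty$. Problem 2 of \cite{BS}, repeated as Question 5 of \cite{BC}, asks for a proof that \emph{every} packing of $\Z^3$ in $\R^3$ has a single accumulation point. Benjamini and Curien also asked whether a graph can have two packings in $\R^d$ of which exactly one has a single accumulation point \cite[Question 4]{BC}. For thin graphs, such as a ray, this is easy to arrange. The interesting case is that of a graph which needs all $d$ dimensions, and the basic example is $\Z^d$.

Potential theory alone does not decide the matter. By comparing volumes, one sees that the map $v\mapsto x_v$ has finite $d$-energy with respect to the spherical metric. At this exponent, finite energy does not force a limit at infinity, as the function $\sin\log\log(3+|v|)$ shows. The question is therefore whether roundness and exact tangency rule out such slow oscillation.

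We prove that they do not when $d\ge7$. This settles the $d$-dimensional form of the problem of Benjamini and Schramm, in the negative, in all these dimensions. Our method gives no information for $3\le d\le 6$, and in particular none in the dimension in which the problem was posed.

We first give an example that shows where the dimension enters.

\begin{remark}\label{rem:fold}
Let $d\ge6$ and $m=d-1$. Put $\sigma_0=\frac12(e_1+\dots+e_5)\in\R^m$ and $z_0=\sqrt{11}/4$, and define
\begin{equation}\label{eq:fold}
\gamma_*(k)=\begin{cases}(0,|k|)&k\le-1,\\ (\sigma_0/2,\,1-z_0)&k=0,\\ (\sigma_0,k)&k\ge1.\end{cases}
\end{equation}
For $(v',k)\in\Z^m\times\Z$, place a ball of diameter $1$ at $(v',0)+\gamma_*(k)$. The balls with $k>0$ lie in the holes between those with $k<0$, because $|\sigma_0|>1$. A ball of layer $0$ touches one ball in each of the layers $\pm1$, and the other centers of these two layers are at distance at least $\sqrt{3/2}$ from its center. We obtain a packing of $\Z^d$ inside a half-space, which we call the \emph{fold}. The large holes of the cubic lattice are classical; see \cite{CS}.
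\end{remark}

The fold still has a single accumulation point. We will deform it so that it fills a half-infinite cylinder instead of a half-space, and then bend and shrink this cylinder.

\subsection{Accumulation sets}

Our main result is the following. A domain is a connected open set.

\begin{theorem}\label{thm:main}
Let $d\ge7$ and $M>1$, and let $\Omega\subset\hR^d$ be a domain whose boundary is nonempty and connected. Then there is an $M$-uniform packing of $\Z^d$ in $\R^d$ whose balls lie in $\Omega$ and whose accumulation set is $\partial\Omega$.

Moreover, along every path in $\Z^d$ that tends to infinity, the centers accumulate at every point of $\partial\Omega$.
\end{theorem}

For example, $\Z^d$ has a packing in the open unit ball that accumulates on the whole unit sphere. Thus the same graph exhibits both alternatives of the He--Schramm theorem. The accumulation set can also be a segment, or an arc of positive Lebesgue measure. In fact, Theorem \ref{thm:main} produces all accumulation sets that avoid the balls.

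\begin{theorem}\label{thm:char}
Let $d\ge7$ and $K\subset\hR^d$. The following are equivalent:
\begin{enumerate}
\item $K$ is nonempty, connected, and the boundary of a domain.
\item $K$ is the accumulation set of a packing of $\Z^d$ in $\R^d$ none of whose balls meets $K$.
\end{enumerate}
\end{theorem}

\subsection{Exact tangencies}

The deformations that we use preserve tangency only up to a small relative error. These errors could add up along the lines of $\Z^d$, and the linearized tangency equations do not in general have bounded solutions. The next theorem removes the errors nevertheless. Roughly speaking, a family of balls is \emph{$\eta$-regular} if, near each vertex and up to a similarity, it is $\eta$-close to the fold or to a lattice made of translates of $\Z^{d-1}$. The definition is given in Subsection \ref{sub:config}.

\begin{theorem}\label{thm:exact}
Let $d\ge6$. For every $\epsilon\in(0,1)$ there is $\eta>0$ with the following property. If $(x_v,r_v)_{v\in\Z^d}$ is $\eta$-regular, then there are $\tilde x_v,\tilde r_v$ such that
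\[
|\tilde x_v-x_v|+|\tilde r_v-r_v|\le\epsilon r_v\ \text{ for all }v,\qquad |\tilde x_v-\tilde x_w|=\tilde r_v+\tilde r_w\ \text{ for all adjacent }v,w.
\]
\end{theorem}

The proof uses finitely supported infinitesimal flexes whose second order interaction changes the equation on a single edge. First and second order flexes are standard notions of rigidity theory; see \cite{CZ} for packings with variable radii.

Section \ref{sec:prelim} contains the definitions and a lemma on thin tubes. In Section \ref{sec:cylinder} we construct approximate packings in a cylinder. Theorem \ref{thm:exact} is proved in Section \ref{sec:exact}, and Theorems \ref{thm:main} and \ref{thm:char} in Section \ref{sec:main}.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Conventions}

We write $m=d-1$ and $x=(x',x_d)\in\R^m\times\R$, and identify $\R^m$ with $\R^m\times\{0\}$. The directions $e_1,\dots,e_m$ are horizontal and $e_d$ is vertical. A \emph{layer} is a set $\Z^m\times\{k\}$, and a \emph{line} is a set $v+\Z e_i$. Euclidean and operator norms are denoted by $|\cdot|$, and the $\ell^1$ and $\ell^\infty$ norms of a vector by $|\cdot|_1$ and $|\cdot|_\infty$. The letters $c,C$ denote positive constants that depend only on $d$. Further dependence is shown by subscripts.

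\subsection{Configurations}\label{sub:config}

A \emph{model sequence} $(\tau_k)_{k\in\Z}$ is one of the following:
\begin{itemize}
\item a constant sequence whose value is a unit vector $(y,z)\in\R^m\times\R$ with $|z|\ge1/3$;
\item a shift of the sequence of steps $\gamma_*(k+1)-\gamma_*(k)$ of the fold, that is, of
\[
\dots,\ -e_d,\ -e_d,\ (\sigma_0/2,-z_0),\ (\sigma_0/2,z_0),\ e_d,\ e_d,\ \dots
\]
\end{itemize}

A \emph{configuration} is a family $(x_v,r_v)\in\R^d\times(0,\infty)$, $v\in\Z^d$. It is \emph{$\eta$-regular} if there are orthogonal matrices $O_v$ and vectors $\tau(v)\in\R^d$ with the following two properties. First, with $a_i(v)=e_i$ for $i<d$ and $a_d(v)=\tau(v)$, we have for all $v$ and $i$ that
\begin{equation}\label{eq:reg1}
\Big|\frac{r_{v+e_i}}{r_v}-1\Big|\le\eta,\qquad |O_{v+e_i}-O_v|\le\eta,\qquad \Big|\frac{x_{v+e_i}-x_v}{2r_v}-O_va_i(v)\Big|\le\eta .
\end{equation}
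Second, for every $v$ there is a model sequence $(\tau_k)$ such that
\begin{equation}\label{eq:reg2}
|\tau(w)-\tau_{w_d}|\le\eta\quad\text{whenever }|w-v|\le1/\eta .
\end{equation}
A configuration is \emph{$\kappa$-separated} if $|x_v-x_w|\ge(1+\kappa)(r_v+r_w)$ whenever $|v-w|_1\ge2$.

\subsection{Thin tubes}

Let $\mathcal C=\{(\xi,\zeta)\in\R^m\times\R:|\xi|<3,\ \zeta>0\}$.

\begin{lemma}\label{lem:tube}
Let $d\ge3$ and $\eta>0$, and let $\Omega\subset\hR^d$ be a domain with nonempty connected boundary. There are a smooth embedding $\Psi:\mathcal C\to\Omega\cap\R^d$, a smooth function $\lambda(\zeta)>0$ that tends to $0$ as $\zeta\to\infty$, and smooth orthogonal matrices $A(\zeta)$ such that
\begin{equation}\label{eq:tube}
|\lambda'|\le\eta\lambda,\qquad|A'|\le\eta,\qquad|D\Psi(\xi,\zeta)-\lambda(\zeta)A(\zeta)|\le6\eta\lambda(\zeta).
\end{equation}
If $(\xi_n,\zeta_n)\in\mathcal C$ and $\zeta_n\to\infty$, then all limit points of $\Psi(\xi_n,\zeta_n)$ lie in $\partial\Omega$. If also $|\zeta_{n+1}-\zeta_n|\le1$ for all $n$, then every point of $\partial\Omega$ is a limit point.
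\end{lemma}

\begin{proof}
Let $\Omega_n$ be the set of points of $\Omega$ at spherical distance less than $1/n$ from $\partial\Omega$. The set $\Omega_n\cup(\hR^d\setminus\Omega)$ is open. It is connected, since it contains a shortest arc from each of its points to the connected set $\partial\Omega$. Its union with $\Omega$ is $\hR^d$, and its intersection with $\Omega$ is $\Omega_n$. As $H_1(\hR^d)=0$, the Mayer--Vietoris sequence shows that $\Omega_n$ is connected. Hence so is $\Omega_n\cap\R^d$.

Concatenate finite polygonal paths, the $n$th of which lies in $\Omega_n\cap\R^d$, has length at least $1$, passes within spherical distance $1/n$ of every point of $\partial\Omega$, and ends in $\Omega_{n+1}$. Choose the vertices so that no four are coplanar. The resulting ray is simple and locally finite in $\Omega$. After rounding its corners, we obtain a smooth unit speed ray $\Gamma:[0,\infty)\to\Omega\cap\R^d$, properly embedded in $\Omega$, whose set of limit points is $\partial\Omega$.

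Choose smooth orthogonal matrices $A_0(s)$ with $A_0e_d=\Gamma'$. By the tubular neighborhood theorem, there is a positive continuous function $\lambda_0$ on $[0,\infty)$ such that $(\xi,s)\mapsto\Gamma(s)+A_0(s)\xi$ embeds $\{|\xi|<3\lambda_0(s),\ s>0\}$ in $\Omega\cap\R^d$. After decreasing $\lambda_0$, we may assume that it is smooth, tends to $0$, and satisfies $|\lambda_0'|\le\eta$ and $\lambda_0|A_0'|\le\eta$. Let $s(\zeta)$ solve $s'=\lambda_0(s)$ with $s(0)=0$. This is a diffeomorphism of $[0,\infty)$. Set
\[
\lambda=\lambda_0\circ s,\qquad A=A_0\circ s,\qquad\Psi(\xi,\zeta)=\Gamma(s(\zeta))+\lambda(\zeta)A(\zeta)\xi .
\]
Differentiation gives \eqref{eq:tube}. The claims on limit points hold because $|\Psi(\xi,\zeta)-\Gamma(s(\zeta))|\le3\lambda(\zeta)$ and $\Gamma\circ s$ has speed $\lambda\to0$.
\end{proof}

\section{Approximate Packings in a Cylinder}\label{sec:cylinder}

Throughout this section $d\ge7$, so that $m\ge6$.

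\subsection{Sliding the layers}

We slide the layers of both halves of the fold over each other. Call a pair $(\tau,\sigma)\in\R^d\times\R^m$ with $|\tau|=1$ \emph{admissible} if, for $(j,k)\in\Z^m\times\Z$,
\begin{equation}\label{eq:adm}
|j+k\tau|>1\ \text{ whenever }|j|_1+|k|\ge2,\qquad\text{and}\qquad|j+k\tau+\sigma|>1\ \text{ always}.
\end{equation}
Here $\tau$ is the step from a layer to the next one, and $\sigma$ is the shift between the two halves. For $I\subset\{1,\dots,m\}$, put $\sigma_I=\frac12\sum_{i\in I}e_i$.

\begin{lemma}\label{lem:adm}
Let $\tau=(y,z)$ be a unit vector with $z\ge0.49$ and $|y|_\infty\le0.495$. Suppose that $|I|\ge m-1$ and
\[
S:=\sum_{i\in I}|y_i|<\min\Big\{\frac{|I|}4,\ \frac{|I|}8+1\Big\}.
\]
Then $(\tau,\sigma_I)$ is admissible.
\end{lemma}

\begin{proof}
If $|k|\ge3$, both vectors in \eqref{eq:adm} have a vertical component of size at least $1.47$. So let $|k|\le2$.

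The first condition is clear for $k=0$. For $|k|=1$ and $j\ne0$, we have $|j+k\tau|^2\ge1+\sum_i(j_i^2-0.99|j_i|)>1$. For $|k|=2$, the identity $\dist(2y_i,\Z)^2=4y_i^2-(4|y_i|-1)_+$ gives
\[
|j+k\tau|^2\ge4-\sum_i(4|y_i|-1)_+ .
\]
Let $n$ be the number of nonzero terms in this sum. Each is less than $1$, so the sum is less than $3$ if $n\le3$. If $n\ge4$, we use $|y|^2\le0.7599<(7/8)^2$ to bound the sum by $4\sqrt n|y|-n<\frac72\sqrt n-n\le3$.

For the second condition, note that $\dist(\frac12+t,\Z)=|\frac12-|t||$ when $|t|\le1$. As at most one index lies outside $I$, the number $|j+k\tau+\sigma_I|^2$ is at least
\[
\frac{|I|}4,\qquad\frac{|I|}4-S+1,\qquad\frac{|I|}4-2S+3
\]
for $|k|=0,1,2$, respectively. All three exceed $1$.
\end{proof}

Next we show that the \emph{average} step can point in any direction within $45^\circ$ of the vertical. The use of loops with prescribed averages comes from convex integration \cite{Nash}, \cite[Section 2.4]{Gromov}.

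\begin{lemma}\label{lem:loops}
There are $h,\delta\in(0,1)$ and $\kappa\in(0,1/10)$, and continuous maps $\tau(b,\theta)\in\R^d$ and $\sigma(b,\theta)\in\R^m$, defined for $b\in\R^m$ with $|b|\le1$ and $1$-periodic in $\theta\in\R$, such that:
\begin{enumerate}
\item $|\tau|=1$ and $\tau\cdot e_d\ge0.49$;
\item $(\tau,\sigma)=(e_d,\sigma_0)$ when $|\theta|\le\delta$;
\item both inequalities in \eqref{eq:adm} hold with $1+2\kappa$ in place of $1$;
\item $\int_0^1\tau(b,\theta)\,d\theta=h\,(b,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_m=\max\{1.65,\sqrt m/2\}$ and
\[
\Pi=\{y\in\R^m:|y|_\infty\le0.495,\ |y|_1\le S_m\},\qquad Y=\{y\in\Pi:|y|^2=0.7599\}.
\]
Note that $0.7599=1-0.49^2$. Since $S_m<0.495m$, a vertex of $\Pi$ satisfies $|y|_1=S_m$ and has at most one coordinate with $0<|y_i|<0.495$. Hence its squared norm is at least $3\cdot0.495^2+0.165^2=0.7623$. It follows that all extreme points of $\Pi\cap\{|y|^2\le0.7599\}$ lie in $Y$. Thus the convex hull of $Y$ contains the ball $\{|y|\le0.495\}$.

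Choose a finite set $\{y^1,\dots,y^n\}\subset Y$, symmetric about $0$, whose convex hull contains $\{|y|\le0.492\}$. By triangulating this hull, we find continuous functions $\lambda_l(b)\ge0$ with
\[
\sum_l\lambda_l(b)=1,\qquad\sum_l\lambda_l(b)y^l=0.492\,b\qquad(|b|\le1).
\]

If $m\ge7$, let $I_l=\{1,\dots,m\}$, and note that $S_m<\min\{m/4,m/8+1\}$. If $m=6$, let $I_l$ omit just one index, at which $|y^l_i|$ is largest. In this case $|y^l|_\infty\ge0.7599/1.65>0.46$, so that $\sum_{i\in I_l}|y^l_i|<1.19<5/4$. In both cases, Lemma \ref{lem:adm} shows that the pairs
\begin{equation}\label{eq:spoke}
\Big(\big(ty^l,\sqrt{1-0.7599t^2}\big),\ \sigma_{I_l}\Big),\qquad0\le t\le1,
\end{equation}
are admissible. The pair $(e_d,\sigma)$ is admissible whenever five coordinates of $\sigma$ equal $1/2$. We thus get a path of admissible pairs by starting at $(e_d,\sigma_0)$, moving $\sigma$ linearly to $\sigma_{\{1,\dots,m\}}$ and then to $\sigma_{I_l}$, and finally following \eqref{eq:spoke}. We use the same timing for all $l$.

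Define a loop of duration $1$ as follows. Rest at $(e_d,\sigma_0)$ for time $\delta$. Then, for $l=1,\dots,n$, traverse the $l$th path in time $\delta/(2n)$, rest at its end for time $(1-3\delta)\lambda_l(b)$, and return in time $\delta/(2n)$. Finally, rest for time $\delta$. This is jointly continuous in $b$ and time, and (1) and (2) hold. The loops stay in a compact set of admissible pairs, on which only finitely many $(j,k)$ give vectors of length at most $2$. This gives (3) for some $\kappa$.

Since $\sum_ly^l=0$, the average of $\tau$ is $(0.492(1-3\delta)b,\,h)$, where $h\in[0.49,0.49+3\delta]$ does not depend on $b$. Take $\delta$ so small that $h\le0.492(1-3\delta)$. Replacing $b$ by $hb/(0.492(1-3\delta))$ gives (4).
\end{proof}

\subsection{A map onto a cylinder}

It is classical that a half-space is quasiconformally equivalent to a cylinder \cite{GV}. We need such a map that is conformal on each horizontal hyperplane. Let $H=(\R^m\times[0,\infty))\setminus\{0\}$, and put $\omega(p)=1/(|p'|+p_d)$ for $p\in H$. Note that $\omega(p)\le1/|p|$.

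\begin{lemma}\label{lem:map}
There is a $C^1$ map $F:H\to\{|\xi|\le1\}\times\R$ with $|F_d(p)-\log|p||\le C$ and
\begin{align}
DF(p)(\xi,\zeta)&=\omega(p)\,O(p)\big(\xi+\zeta b(p),\,\zeta\big),\label{eq:DF}\\
|F(p)-F(q)|&\ge c\,\frac{|p-q|}{|p|+|q|}.\label{eq:lower}
\end{align}
Here $O(p)$ is orthogonal, $b(p)\in\R^m$ satisfies $|b(p)|\le1$, and both are continuous and homogeneous of degree $0$.
\end{lemma}

\begin{proof}
Write $p=(sn,t)$ with $s\ge0$ and $|n|=1$, and let $\alpha=t/(s+t)$ and $\beta=\sqrt{1-\alpha^2}$. Define
\[
F(p)=\Big(\frac{p'}{s+t},\ \log(s+t)+\log(1+\beta)-\beta\Big).
\]
The derivative of $\log(1+\beta)-\beta$ with respect to $\alpha$ is $\alpha/(1+\beta)$. For $s>0$, we obtain
\[
\partial_sF=\omega\,(\alpha n,\beta),\qquad\partial_tF=\omega\Big(-(1-\alpha)n,\ 1+\frac{\alpha(1-\alpha)}{1+\beta}\Big),
\]
and $DF\,\xi=\omega\xi$ for horizontal $\xi\perp n$. Let $O$ map $n$ to $(\alpha n,\beta)$ and $e_d$ to $(-\beta n,\alpha)$, and fix the vectors orthogonal to $n$ and $e_d$. The inner products of $\partial_tF/\omega$ with $Oe_d$ and $On$ are $1$ and $\beta-\alpha(1-\alpha)/(1+\beta)$. The second number lies in $[0,\beta]$, because $1-\alpha\le\beta$. Let $b$ be this number times $n$. Then \eqref{eq:DF} holds for $s>0$. On the axis $s=0$ we have $\beta=0$, so $O$ and $b$ extend continuously by the identity and $0$. Hence $F$ is $C^1$ and \eqref{eq:DF} holds on $H$.

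The horizontal part of $F(p)$ determines $p/(s+t)$, and then $F_d(p)$ determines $s+t$. So $F$ is injective. Both sides of \eqref{eq:lower} are invariant under dilations. If it failed for every $c$, there would be $p_i\ne q_i$ with $|p_i|\le|q_i|=1$ and $|F(p_i)-F(q_i)|/|p_i-q_i|\to0$. The bound on $F_d$ keeps $p_i$ away from $0$. By injectivity, $p_i$ and $q_i$ converge along a subsequence to the same point of $H$. This contradicts the invertibility of $DF$ at that point.
\end{proof}

\subsection{The construction}

\begin{proposition}\label{prop:approx}
Let $\kappa$ be as in Lemma \ref{lem:loops}. For every $\eta\in(0,1)$ there is an $\eta$-regular and $\kappa$-separated configuration with $r_v\le\eta$, whose centers $x_v=(\xi_v,\zeta_v)$ satisfy $|\xi_v|\le2$, $\zeta_v\ge1$, and $\zeta_v\to\infty$ as $|v|\to\infty$.
\end{proposition}

\begin{proof}
We choose large parameters $\ell$, $R$ and $T$, in this order. For $|b|\le1$, put $\gamma_b(0)=\gamma_*(0)$ and
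\[
\gamma_b(k)=\ell\int_0^{|k|/\ell}\tau(b,\theta)\,d\theta+\begin{cases}0&k<0,\\ \sigma(b,k/\ell)&k>0.\end{cases}
\]
Then $\gamma_b(k)=\gamma_*(k)$ for $|k|\le\delta\ell$. By Lemma \ref{lem:loops}(4) and periodicity, the vectors
\[
D_b(k)=\gamma_b(k)-h|k|\,(b,1)
\]
satisfy $|D_b(k)|\le C\ell$ and are continuous in $b$, uniformly in $k$. Write $X^b_v=v'+\gamma_b(v_d)$. We claim that the following hold for all $b$, once $\ell$ is large.
\begin{enumerate}
\item[(a)] On each interval of length $2/\eta$, the steps $\gamma_b(k+1)-\gamma_b(k)$ are within $\eta/2$ of a model sequence.
\item[(b)] $|X^b_w-X^b_v|\ge1+\frac32\kappa$ whenever $|v-w|_1\ge2$.
\end{enumerate}
If the interval in (a) contains $0$ or $-1$, then the steps are those of the fold. Otherwise, by the uniform continuity of $\tau$ and $\sigma$, they are all close to a single vector $\pm\tau(b,\theta)$.

For (b), suppose first that $v_d,w_d\ne0$, and let $j=w'-v'$ and $k=|w_d|-|v_d|$. If $|k|\ge3$, the heights of the two points differ by at least $1.47$. If $|k|\le2$, then $X^b_w-X^b_v$ is within $\kappa/2$ of $j+k\tau$ or of $j+k\tau\pm\sigma$, according as $v_d$ and $w_d$ have equal or opposite signs. Here $\tau$ and $\sigma$ are evaluated at $(b,|v_d|/\ell)$. Lemma \ref{lem:loops}(3) gives the claim. Now let $v_d=0$. If $|w_d|\le1$, the distance is at least $\sqrt{3/2}$, as in Remark \ref{rem:fold}. If $|w_d|\ge2$, the heights differ by at least $1+z_0$. This proves (b), and we fix $\ell$.

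Let $p_v=(v',T+h|v_d|)\in H$, and let $\omega_v,O_v,b_v$ be the values at $p_v$ of the functions from Lemma \ref{lem:map}. Define
\[
x_v=F(p_v)+\omega_vO_vD_{b_v}(v_d),\qquad r_v=\omega_v/2,\qquad\tau(v)=\gamma_{b_v}(v_d+1)-\gamma_{b_v}(v_d).
\]
Since $|p_v|\ge T$, the claims on $r_v$, $\xi_v$ and $\zeta_v$ hold for large $T$.

Suppose that $|p_w-p_v|\ge R$ and, say, $|p_v|\le|p_w|$. If $T\ge R$, then \eqref{eq:lower} gives
\[
|x_w-x_v|\ge\frac{cR}{2|p_v|+R}-\frac{2C\ell}{|p_v|}\ge\Big(\frac{cR}3-2C\ell\Big)\frac1{|p_v|}.
\]
Fix $R\ge1/\eta$ so that the expression in parentheses is at least $2$. Then $|x_w-x_v|\ge2(r_v+r_w)$ for these pairs.

It remains to consider pairs with $|p_w-p_v|\le R$. These include all pairs with $|w-v|\le1/\eta$. As $T\to\infty$, homogeneity and uniform continuity give $\omega_w/\omega_v\to1$, $O_w-O_v\to0$ and $b_w-b_v\to0$, uniformly over such pairs. In the same way, integration of \eqref{eq:DF} gives
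\[
F(p_w)-F(p_v)=\omega_vO_v\big(w'-v'+h(|w_d|-|v_d|)(b_v,1)+o(1)\big).
\]
Consequently,
\[
x_w-x_v=2r_vO_v\big(X^{b_v}_w-X^{b_v}_v+o(1)\big),\qquad\tau(w)=\gamma_{b_v}(w_d+1)-\gamma_{b_v}(w_d)+o(1).
\]
For large $T$, this proves \eqref{eq:reg1}. Together with (a) it proves \eqref{eq:reg2}, and together with (b) it completes the proof of $\kappa$-separation.
\end{proof}

\section{Exact Tangencies}\label{sec:exact}

In this section $d\ge6$, and we are given an $\eta$-regular configuration with $\eta\le1/12$. Write $\tau(v)=(y(v),z(v))$ and $q(v)=y(v)/z(v)$. The vectors $\tau(v)$ lie in the compact set where $|\tau|\le2$ and $|z|\ge1/4$.

\subsection{The equations}

A \emph{field} is a map $U=(u,\rho):\Z^d\to\R^d\times\R$. For an edge $e=[v,v+e_i]$, put $\nabla_eu=u(v+e_i)-u(v)$ and $S_e\rho=\rho(v+e_i)+\rho(v)$, and define
\begin{gather*}
L_eU=2\big(a_i(v)\cdot\nabla_eu-S_e\rho\big),\\
B_e(U,\bar U)=\nabla_eu\cdot\nabla_e\bar u-S_e\rho\,S_e\bar\rho,\qquad Q_e(U)=B_e(U,U).
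\end{gather*}
Given $U$ with $\|U\|_\infty\le1$, set
\begin{equation}\label{eq:perturb}
\tilde x_v=x_v+2r_vO_vu(v),\qquad\tilde r_v=r_v+2r_v\rho(v).
\end{equation}
By \eqref{eq:reg1}, and since $|a_i(v)|$ is within $\eta$ of $1$,
\begin{equation}\label{eq:defect}
\frac{|\tilde x_{v+e_i}-\tilde x_v|^2-(\tilde r_{v+e_i}+\tilde r_v)^2}{4r_v^2}=L_eU+Q_e(U)+E_e(U),\qquad|E_e(U)|\le C\eta .
\end{equation}
The error $E_e(U)$ is a continuous function of the values of $U$ at the ends of $e$. We seek a small field for which \eqref{eq:defect} vanishes on every edge.

In this section, $o(1)$ denotes a quantity that tends to $0$ with $\eta$, uniformly over all vertices and configurations, when the other parameters are fixed. We say that $\tau$ is \emph{exact} if $\tau(v)=\tau_{v_d}$ for a model sequence $(\tau_k)$.

\begin{remark}\label{rem:local}
Our auxiliary fields will be given by local rules. This means that the value at $v$ is one of finitely many continuous functions of the vectors $\tau(w)$ with $w$ within a fixed distance of $v$, where neither the functions nor the distance depend on $\eta$. By \eqref{eq:reg2} and uniform continuity, a pointwise identity or inequality between such quantities that holds for every exact $\tau$ holds in general up to $o(1)$.
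\end{remark}

\subsection{Flexes with finite support}

Let $\one=(1,\dots,1)\in\R^m$.

\begin{lemma}\label{lem:flex}
There are fields $G_v$, $v\in\Z^d$, with the following properties.
\begin{enumerate}
\item $G_v$ is supported in $v+\{0,1,2\}^m\times\{0,1\}$, and $G_v(v+\cdot)$ is a fixed continuous function of $\tau(v-e_d)$, $\tau(v)$ and $\tau(v+e_d)$. In particular, $\|G_v\|_\infty\le C$.
\item $LG_v=o(1)$.
\item Put $G_{v,i}=G_{v-e_i-(2\cdot\one,1)}$. Then $B_e(G_v,G_{v,i})=0$ unless $e=[v-e_i,v]$. On that edge, its absolute value is at least $c$, provided that $\eta$ is small.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\in\{0,1\}^m$, let $\chi(s)=(-1)^{|s|_1}$ and $W(s)=\chi(s)(\one-2s)$. Extend both by zero to $\Z^m$. Checking the cases $s_i=-1,0,1$, we find that
\begin{equation}\label{eq:W}
W_i(s+e_i)-W_i(s)=\chi(s+e_i)+\chi(s)\qquad(s\in\Z^m,\ i\le m).
\end{equation}

To simplify the notation, let $v=(0,k)$, and write $\tau(0,j)=(y_j,z_j)$. Put $t_j=1/z_j$ and $q_j=y_j/z_j$, and define functions on $\Z^m$ by
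\[
P_j=(t_{j-1}+t_j)\chi+(q_j-q_{j-1})\cdot W .
\]
With $*$ denoting convolution on $\Z^m$, define $G_v=(u,\rho)$ by
\begin{align*}
(u',\rho)&=P_{k+1}*(W,\chi),&u_d&=t_{k-1}\rho-q_{k-1}\cdot u'&&\text{on layer }k,\\
(u',\rho)&=-P_k*(W,\chi),&u_d&=-t_{k+1}\rho-q_{k+1}\cdot u'&&\text{on layer }k+1,
\end{align*}
and by zero elsewhere. This gives (1).

For the estimates in (2) and (3), we may assume that $\tau$ is exact, by Remark \ref{rem:local}. Then $LG_v=0$ on horizontal edges, by \eqref{eq:W}. On a vertical edge from layer $j$ to layer $j+1$, the equation $L_eG_v=0$ reads
\[
t_jS_e\rho-\nabla_eu_d-q_j\cdot\nabla_eu'=0 .
\]
For $j=k\pm1$ this is the definition of $u_d$. For $j=k$, the left-hand side equals $P_k*P_{k+1}-P_{k+1}*P_k=0$. This proves (2).

In the coordinatewise order, $G_v$ is supported in $\{w\ge v\}$ and $G_{v,i}$ in $\{w\le v-e_i\}$. These sets are disjoint, and $e=[v-e_i,v]$ is the only edge that joins them. This gives the first claim of (3).

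Put $\mu_j=q_j\cdot\one$ and $\nu_j=t_j-\mu_j$. At the lowest corner $v$ of its support, $G_v$ has the values
\[
\rho=t_k+t_{k+1}+(\mu_{k+1}-\mu_k),\qquad u=\rho\,(\one,\nu_{k-1}),
\]
and at the highest corner $v+(2\cdot\one,1)$ it has the values
\[
\rho=-(t_{k-1}+t_k)+(\mu_k-\mu_{k-1}),\qquad u=-\rho\,(\one,\nu_{k+1}).
\]
We apply the second formula to $G_{v,i}$, whose highest corner is $v-e_i$. If $\rho$ and $\bar\rho$ denote the two corner values at the ends of $e$, then
\[
B_e(G_v,G_{v,i})=\rho\bar\rho\,(m-1+\nu_{k-1}\nu_j),
\]
where $j=k$ for $i<d$ and $j=k-1$ for $i=d$. For a constant model sequence, $|\rho|=|\bar\rho|\ge2$ and the last factor is at least $m-1$. For the fold, $(t_j,\mu_j)$ takes successively the values
\[
(-1,0),\qquad-\tfrac1{\sqrt{11}}(4,5),\qquad\tfrac1{\sqrt{11}}(4,5),\qquad(1,0).
\]
Hence $|t_j+t_{j+1}\pm(\mu_{j+1}-\mu_j)|\ge1-1/\sqrt{11}$ and $|\nu_j|\le1$ for all $j$. All three factors are again bounded away from zero.
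\end{proof}

\subsection{Collecting the errors}

Let $N>30^{d+1}$ be a prime, to be chosen later, and let
\[
\Sigma=\Big\{w\in\Z^d:\ \sum_{i=1}^d30^iw_i\equiv0\pmod N\Big\},\qquad G=\sum_{w\in\Sigma}G_w .
\]
Distinct points of $\Sigma$ have $\ell^\infty$ distance greater than $10$. Among any $N$ consecutive vertices of a line, exactly one lies in $\Sigma$. For a function $f$ on the edges, let $\|f\|_N$ be the supremum of $\sum|f_e|$ over all sets of $N$ consecutive edges of a line. Then $\|f\|_\infty\le\|f\|_N\le N\|f\|_\infty$. Moreover,
\begin{equation}\label{eq:sparse}
\|f\|_N\le C\|f\|_\infty\quad\text{if $f$ is supported within $\ell^\infty$ distance $5$ of $\Sigma$},
\end{equation}
because this neighborhood consists of $11^d$ translates of $\Sigma$. It is important that the constants in \eqref{eq:sparse} and in the next lemma do not depend on $N$.

\begin{lemma}\label{lem:linear}
Let $\eta$ be small in terms of $N$. For every bounded $f$ there are a field $V(f)$ and coefficients $c_{w,i}$ such that the field $Y(f)=\sum_{w\in\Sigma}\sum_{i=1}^dc_{w,i}G_{w,i}$ satisfies
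\[
LV(f)+2B(G,Y(f))=f,\qquad\|V(f)\|_\infty+\|Y(f)\|_\infty\le C\|f\|_N .
\]
Each value of $V(f)$ and $Y(f)$ is a linear function of finitely many values of $f$.
\end{lemma}

\begin{proof}
Call the edges $[w-e_i,w]$ with $w\in\Sigma$ \emph{marked}. We take $V(f)=(u,0)$, where $u=0$ on $\Sigma$. For $i<d$, define $u_i$ by summing $\nabla_eu_i=f_e/2$ along the unmarked edges of direction $i$. Then $\|u'\|_\infty\le C\|f\|_N$. Define $u_d$ by summing
\[
\nabla_eu_d=\frac{f_e}{2z(v)}-q(v)\cdot\nabla_eu'
\]
along the unmarked edges $e=[v,v+e_d]$. By \eqref{eq:reg2}, the variation of $q$ along $N$ consecutive vertices is at most $C+CN\eta\le2C$. Summation by parts gives $\|u_d\|_\infty\le C\|f\|_N$.

Now $f-LV(f)$ is supported on the marked edges and bounded by $C\|f\|_N$. The separation of $\Sigma$ gives $B(G,G_{w,i})=B(G_w,G_{w,i})$. By Lemma \ref{lem:flex}(3), we may therefore take
\[
c_{w,i}=\frac{f_e-L_eV(f)}{2B_e(G_w,G_{w,i})},\qquad e=[w-e_i,w].\qedhere
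\]
\end{proof}

\subsection{Balancing the quadratic term}

The field $G$ creates an error $Q(G)$ of its own. We add a small zigzag that gives this error the same average on all lines. A constant change of the radii then removes that average.

\begin{lemma}\label{lem:balance}
For every $N$ as above and every $\vartheta>0$, there are fields $Z$ and $V_0$ such that
\[
\|Z\|_\infty\le CN^{-1/2},\quad\|V_0\|_\infty\le C_{N,\vartheta},\quad LZ=o(1),\quad\|LV_0+Q(G+Z)\|_\infty\le\vartheta+o(1).
\]
\end{lemma}

\begin{proof}
Let $\Phi_e=\sum_{w\in\Z^d}Q_e(G_w)$, where the sum runs over all vertices. By Lemma \ref{lem:flex}(1), we have $|\Phi_e|\le\Phi_*$ for a constant $\Phi_*$ that depends only on $d$. Put $g_i=e_3-e_4$ for $i=1,2$ and $g_i=e_1-e_2$ for $3\le i\le d$. Let $n_i(v)$ be the unit vector in the direction of $g_i-(g_i\cdot q(v))e_d$. It is orthogonal to $a_i(v)$. Define
\[
\beta_i(v)=\frac12\Big(\frac{\Phi_*-\Phi_{[v,v+e_i]}}N\Big)^{1/2},\qquad Z(v)=\Big(\sum_{i=1}^d(-1)^{v_i}\beta_i(v)n_i(v),\ 0\Big).
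\]
Then $\|Z\|_\infty\le CN^{-1/2}$.

Let $J$ be a multiple of $2N$. For a function $\varphi$ on $\Z^d$, put
\[
T_i\varphi(v)=\sum_{n=0}^{J-1}\frac{J-1-n}J\,\varphi(v+ne_i),\qquad M_i\varphi(v)=\frac1J\sum_{n=0}^{J-1}\varphi(v+ne_i),
\]
so that $T_i\varphi(v+e_i)-T_i\varphi(v)=M_i\varphi(v)-\varphi(v)$. Let
\[
\varphi_i(v)=Q_{[v,v+e_i]}(G+Z)-\Phi_*/N .
\]
We define $V_0=(u,\rho)$ by $\rho=\Phi_*/(4N)$, by $u_i=\frac12T_i\varphi_i$ for $i<d$, and by
\[
u_d=T_d\psi,\qquad\psi(v)=\frac{\varphi_d(v)}{2z(v)}+q(v)\cdot\big(u'(v+e_d)-u'(v)\big).
\]
Then $\|V_0\|_\infty\le CJ^2$. On the edge $e=[v,v+e_i]$, we have
\begin{equation}\label{eq:means}
L_eV_0+Q_e(G+Z)=\begin{cases}M_i\varphi_i(v)&i<d,\\ 2z(v)M_d\psi(v)&i=d.\end{cases}
\end{equation}
These fields are given by local rules. By Remark \ref{rem:local}, it suffices to show for exact $\tau$ that $LZ=0$ and that \eqref{eq:means} is at most $C_N/J$ in absolute value. We can then choose $J$ large.

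So let $\tau$ be exact. Call an edge \emph{ordinary} if it is horizontal, or if $\tau$ is constant within distance $10$ of it. Other edges occur only for the fold, where they form a run of bounded length on each vertical line. The functions $\beta_j$ and $n_j$ take equal values at the two ends of an ordinary edge $[v,v+e_i]$. Hence the increment of $Z$ along it is $-2(-1)^{v_i}\beta_in_i$, and $L_eZ=0$. For the fold, $n_j=g_j/\sqrt2$ is orthogonal to every step, because $g_j\perp\sigma_0$. Thus $L_eZ=0$ on the remaining edges as well.

Consider $2N$ consecutive ordinary edges $e,e+e_i,\dots$ of a line. The fields $G_w$ that meet these edges are equivariant under translation along the line, and the sets $\Sigma-ne_i$, $0\le n<N$, partition $\Z^d$. Since $Q(G)=\sum_{w\in\Sigma}Q(G_w)$, the sum of $Q(G)$ over our edges is $2\Phi_e$. The sum of $Q(Z)$ is $8N\beta_i^2=2(\Phi_*-\Phi_e)$. The sum of $B(G,Z)$ is zero: translation by $Ne_i$ preserves the increments of $G$ and reverses those of $Z$, as $N$ is odd. Hence $\varphi_i$ sums to zero over the initial vertices of these edges.

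For $i<d$, it follows that $M_i\varphi_i=0$ and that all partial sums of $\varphi_i$ along a line of direction $i$ are bounded by $CN$. As $T_i\varphi_i$ is an average of such partial sums, $\|u'\|_\infty\le CN$, independently of $J$.

Finally, $z$ and $q$ are constant along a run of ordinary vertical edges. On such a run, the first term of $\psi$ has partial sums bounded by $CN$, and the second term telescopes. Each vertical line consists of at most two such runs and boundedly many other edges. Therefore $|M_d\psi|\le CN/J$, as required.
\end{proof}

We will use the fixed point theorem of Schauder and Tychonoff \cite{Ty}: a continuous map of a nonempty compact convex subset of a locally convex Hausdorff space into itself has a fixed point.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
We choose parameters $\delta\in(0,1)$, $N$, $\alpha\in(0,1)$ and $\eta$, in this order. Let $Z$ and $V_0$ be given by Lemma \ref{lem:balance} with $\vartheta=\delta/(5N)$. The set $\mathcal K=\{f:\|f\|_N\le\delta\}$ is convex, and compact in the topology of pointwise convergence. For $f\in\mathcal K$, put
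\[
U(f)=\alpha\big(G+Z+Y(f)\big)+\alpha^2\big(V_0+V(f)\big).
\]
If $\alpha$ is small in terms of $\delta$, $N$ and $\epsilon$, then $\|U(f)\|_\infty\le\epsilon/4$. Define $\mathcal R(f)$ by
\[
LU(f)+Q(U(f))+E(U(f))=\alpha^2\big(f+\mathcal R(f)\big).
\]
Each value of $\mathcal R(f)$ depends continuously on finitely many values of $f$, so $\mathcal R$ is continuous on $\mathcal K$.

We expand $Q$ and use Lemma \ref{lem:linear}, together with $L(G+Z+Y(f))=o(1)$ and $E=o(1)$. This gives
\[
\mathcal R(f)=\big(LV_0+Q(G+Z)\big)+2B(Z,Y(f))+Q(Y(f))+\mathcal R_1(f),
\]
where $\|\mathcal R_1(f)\|_\infty\le C_{N,\delta}\,\alpha+o(1)$. The second and third terms are supported within $\ell^\infty$ distance $5$ of $\Sigma$. By \eqref{eq:sparse} and Lemmas \ref{lem:linear} and \ref{lem:balance},
\[
\|\mathcal R(f)\|_N\le\frac\delta5+C\delta N^{-1/2}+C\delta^2+C_{N,\delta}\,\alpha+o(1).
\]
Choose $\delta$ with $C\delta\le1/5$, and then $N$ with $CN^{-1/2}\le1/5$. Next choose $\alpha$, and finally $\eta$, so that each of the last two terms is at most $\delta/5$.

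Now $-\mathcal R$ maps $\mathcal K$ into itself, and so it has a fixed point $f$. For $U=U(f)$, the expression \eqref{eq:defect} vanishes on every edge. The centers and radii \eqref{eq:perturb} have the required properties.
\end{proof}

\section{Accumulation Sets}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\kappa$ be as in Lemma \ref{lem:loops}, and choose $\epsilon\in(0,\kappa/2)$ with $(1+\epsilon)/(1-\epsilon)<M$. For a small $\eta>0$, take the configuration $(x_v,r_v)$ from Proposition \ref{prop:approx} and the embedding $\Psi$ from Lemma \ref{lem:tube}. Put
\[
\hat x_v=\Psi(x_v),\qquad\hat r_v=\lambda(\zeta_v)r_v,\qquad\hat O_v=A(\zeta_v)O_v .
\]
The open ball $B(x_v,1)$ lies in $\mathcal C$, and by \eqref{eq:tube} we have
\begin{equation}\label{eq:similar}
|D\Psi-\lambda(\zeta_v)A(\zeta_v)|\le C\eta\,\lambda(\zeta_v)\quad\text{on }B(x_v,1).
\end{equation}
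The centers $x_v,x_w$ of adjacent vertices are within distance $C\eta$ of each other. Hence \eqref{eq:tube} and \eqref{eq:similar} show that $(\hat x_v,\hat r_v)$ is $C\eta$-regular, with the matrices $\hat O_v$ and the same vectors $\tau(v)$.

By \eqref{eq:similar} and the contraction principle, the image of $B(x_v,(1+\kappa)r_v)$ under $\Psi$ contains $B(\hat x_v,(1-C\eta)(1+\kappa)\hat r_v)$. For small $\eta$, it therefore contains the open ball
\[
B_v^*=B\big(\hat x_v,(1+\kappa/2)\hat r_v\big).
\]
Thus $B_v^*\subset\Omega$. Since $\Psi$ is injective and $(x_v,r_v)$ is $\kappa$-separated, $B_v^*\cap B_w^*=\emptyset$ whenever $|v-w|_1\ge2$.

If $\eta$ is small enough, Theorem \ref{thm:exact} applies to $(\hat x_v,\hat r_v)$. It gives closed balls $B_v=\overline B(\tilde x_v,\tilde r_v)\subset B_v^*$ that are externally tangent for adjacent vertices. All other pairs are disjoint, so these balls form a packing of $\Z^d$ in $\Omega$. For adjacent $v,w$, we have
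\[
\frac{\tilde r_v}{\tilde r_w}\le(1+C\eta)\,\frac{1+\epsilon}{1-\epsilon}\le M,
\]
provided again that $\eta$ is small.

As $|v|\to\infty$, we have $\zeta_v\to\infty$ and $|\tilde x_v-\Psi(x_v)|\le\lambda(\zeta_v)\to0$. By Lemma \ref{lem:tube}, the accumulation set lies in $\partial\Omega$. Along a path that tends to infinity, $\zeta_v$ changes by at most $1$ at each step. The same lemma shows that the centers along this path accumulate at every point of $\partial\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
That (1) implies (2) is contained in Theorem \ref{thm:main}.

Suppose that (2) holds. The balls are spherical caps in $\hR^d$ with disjoint interiors, so their spherical diameters tend to zero. Hence
\[
K=\bigcap_{n\ge1}\ \overline{\bigcup_{|v|_\infty>n}B_v}.
\]
The subgraph $\{|v|_\infty>n\}$ of $\Z^d$ is connected. Thus $K$ is a decreasing intersection of nonempty compact connected sets, and so it is nonempty, compact and connected. The union of all the balls is connected and misses $K$, so it lies in a single component $\Omega$ of $\hR^d\setminus K$. Then $K\subset\overline\Omega\setminus\Omega=\partial\Omega\subset K$, which gives (1).
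\end{proof}

\end{document}
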